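# Ultimate periodicity of automatic ω-words

Claude

*Autonomous unpublished manuscript*

### (and the last pass of a Hennie machine)

**Abstract.** An ω-word is automatic if finite automata describe its positions, their order and their letters. We prove that it is decidable whether an automatic ω-word is ultimately periodic. This extends the theorem of Durand and Mitrofanov on morphic words and answers a question of Bárány.

The proof rests on a structural result: from any automatic ω-word, one can compute a morphic word all of whose factors occur in it. We generate the automatic word by a branching Hennie machine, and argue by induction on the number of visits still available at the tape cells. The induction stops at a pass over the tape during which finitely many behaviors account for everything behind the head. Such a pass iterates a morphism.

We deduce that every uniformly recurrent automatic ω-word has the same factors as a morphic word. We also show that, in any automatic presentation of $(\mathbb N,<)$, one can decide whether an automatic relation of any arity is MSO-definable from the order.

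## 1 Introduction

An *automatic ω-word* is an infinite word whose positions can be named by the strings of a regular language, so that finite automata recognize their order and their letters. Bárány [2] began the systematic study of these words in the 2000s. When the names are sorted by length and then lexicographically, one gets exactly the *morphic* words [17]. For these, a long-standing problem was solved by:

**Theorem 1.1** (Durand [7]; Mitrofanov [13]). *One can decide whether a given morphic word is ultimately periodic, that is, of the form $uv^\omega$.*

For general automatic orders, the main algorithmic result is recent:

**Theorem 1.2** (Colcombet, Lhote & Ohlmann [5]). *Every automatic ω-word has a decidable monadic second-order (MSO) theory.*

The second theorem does not extend the first. Logic lets us test any fixed period, but no MSO sentence says that some period exists. One can quantify over the period when the addition of positions is automatic, as it is in integer bases (see [14]). In general, addition is not automatic.

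Bárány [2, §9] asked whether ultimate periodicity is decidable for the *$k$-lexicographic* words. These form an infinite hierarchy of automatic words, in which $k=1$ gives the morphic ones. We answer the question for all automatic ω-words.

**Theorem 1.3.** *Given an automatic presentation of an ω-word $\alpha$, one can decide whether $\alpha$ is ultimately periodic. If it is, one can compute $u$ and $v$ with $\alpha=uv^\omega$.*

Earlier work treated integer bases (Honkala [11]) and fixed points of morphisms (Harju and Linna [9]; Pansiot [16]). Theorem 1.1 covers both cases and is, to our knowledge, the strongest previous result.

**Finding a candidate period.** Durand's proof reads a candidate period off the primitive components of a morphism, then checks it against the whole word. We follow the same plan. An automatic presentation has no apparent counterpart of these components, and our main technical result supplies one.

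**Theorem 1.4.** *Given an automatic presentation of an ω-word $\alpha$, one can compute a morphic word all of whose factors are factors of $\alpha$.*

Theorem 1.1, applied to this morphic word, either shows that $\alpha$ is not ultimately periodic or leaves a single period to test.

**Hennie machines.** A branching Hennie machine rewrites its input tape and may fork into several processes. Each cell is visited a bounded number of times *along each branch*. By the main theorem of [5], which we use as a black box, such a machine can generate the prefixes of any automatic ω-word.

We analyze the machine with an idea of Dartois, Nguyễn and Peyrat [6, §§3.3, 7.2]. They record the remaining visits as decreasing weights, and represent a part of the input by its *behavior* at the boundary. The weights bound the number of rounds of interaction that a behavior must describe. Interpreting behaviors in finite domains then shows that inverse images of regular languages are regular, which is an ingredient of Theorem 1.2.

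A finite domain fixed in advance cannot test all periods. We therefore keep behaviors exact, so that they determine the output, and we look for a place where only finitely many of them occur. Consider a head that advances over a periodic stretch of tape.

- If the part behind the head has finitely many behaviors, they form an alphabet, and advancing by one period applies a morphism.
- Otherwise, the part behind the head already accounts for arbitrarily long outputs. Its cells have lost weight, so we can start again from there.

The second case can only happen a bounded number of times.

**Further consequences.** By Theorem 1.4, any set of factors avoided by an automatic ω-word is avoided by a morphic word. Moreover, uniformly recurrent automatic ω-words have only $O(n)$ factors of length $n$ (Corollary 6.2), whereas general ones may have exponentially many. Finally, Theorem 1.3 extends from sets of positions to relations of any arity (Theorem 6.3).

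**Plan of the paper.** Section 2 collects definitions and standard facts, and Section 3 presents the machines. We define behaviors in §4 and use them to extract a morphic word in §5. The decision procedures are in §6. Two routine proofs are in the appendix.

## 2 Notations & preliminaries

A *factor* of a finite or infinite word is a finite block of consecutive letters. An *eventual period* of $\alpha\in\Gamma^\omega$ is an integer $p\geq1$ such that $\alpha(i+p)=\alpha(i)$ for all large enough $i$.

### 2.1 Counting runs

We use the classical criterion for infinite ambiguity.

**Lemma 2.1** (see Weber & Seidl [18]). *Given a nondeterministic finite automaton, one can decide whether its number of accepting runs per word is bounded. If it is not, one can compute words $x,y,z$, with $y\neq\varepsilon$, such that $xy^nz$ has more than $n$ accepting runs for every $n\geq0$.*

### 2.2 Morphic words

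A morphism is *non-erasing* if it maps no letter to $\varepsilon$. A *morphic word* is given by non-erasing morphisms $h\colon A^*\to A^*$ and $g\colon A^*\to\Gamma^*$ over finite alphabets, and a letter $b$ with $h(b)\in bA^+$. It is the limit of the words $g(h^n(b))$. For instance, $v^\omega$ is morphic: take $h(b)=bb$ and $g(b)=v$.

The following observation is folklore.

**Lemma 2.2.** *Given non-erasing morphisms $g,h$ and a word $w$ such that the words $g(h^n(w))$ have unbounded length, one can compute a morphic word each of whose factors occurs in some $g(h^n(w))$.*

*Proof.* Call a letter $b$ *growing* if $|h^n(b)|$ is unbounded. This length counts paths in a finite multigraph, so the property is decidable by Lemma 2.1. The word $w$ contains a growing letter. The image of a letter contains a growing letter if and only if that letter is growing.

Start from a growing letter of $w$, and repeatedly pass to the first growing letter of its image, until some letter $b$ repeats. We obtain $r\geq1$ such that $H=h^r$ satisfies $H(b)=sbt$, where $s$ has no growing letter. Since $b$ occurs in some $h^m(w)$, each $g(H^n(b))$ is a factor of a word of the given sequence.

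If $s=\varepsilon$, then $t\neq\varepsilon$ because $b$ is growing, and $(H,g,b)$ defines the required word.

Otherwise, the words $H^n(s)$ have bounded length, so we can find $i\geq0$ and $j\geq1$ with $H^{i+j}(s)=H^i(s)$. Put $v=H^{i+j-1}(s)\cdots H^i(s)$. As $H^n(b)$ begins with $H^{n-1}(s)\cdots H(s)s$, the word $H^{i+jn}(b)$ begins with $v^n$. We return $g(v)^\omega$. ∎

### 2.3 Automatic ω-words

A relation on strings is *automatic* if a finite automaton recognizes it while reading the arguments synchronously, the shorter ones being padded with a blank $\square$. An *automatic presentation* of $\alpha\in\Gamma^\omega$ consists of:

- a regular language $D\subseteq\Sigma^*$;
- an automatic linear order $\preceq$ on $D$, of type $\omega$;
- a partition of $D$ into regular languages $(D_\gamma)_{\gamma\in\Gamma}$, such that the $i$-th element of $D$ lies in $D_{\alpha(i)}$.

We identify $D$ with $\mathbb N$. Relations that are first-order definable from automatic ones are effectively automatic, and first-order sentences are decidable [12].

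**Claim 2.3.** *One can compute $c\geq1$ such that $v\preceq w$ implies $|v|\leq|w|+c$.*

*Proof.* Take the number of states of an automaton for $\preceq$. If $v$ were longer, pumping its part beyond $w$ would give $w$ infinitely many predecessors. ∎

A string-to-string *MSO set interpretation* [5, §2.1] is given by a finite set of colors and MSO formulas $\varphi_{\mathrm{pos}}(X)$, $\varphi_<(X,Y)$ and $\varphi_\gamma(X)$ for $\gamma\in\Gamma$. The variables $X,Y$ range over colorings of the input positions. The output positions are the colorings that satisfy $\varphi_{\mathrm{pos}}$. They are linearly ordered by $\varphi_<$ and labeled by the $\varphi_\gamma$.

**Lemma 2.4.** *From an automatic presentation of $\alpha$, one can compute an MSO set interpretation whose range is the set of finite prefixes of $\alpha$.*

*Proof.* Use $\Sigma\cup\{\square\}$ both as the input alphabet and as the set of colors. On an input $w\square^c$ with $w\in D$, select the colorings that spell a padded string $v\preceq w$, and order and label them as in the presentation. These conditions are regular, hence MSO-definable. By Claim 2.3, the output is the prefix of $\alpha$ that ends at $w$. On all other inputs, select no coloring. ∎

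### 2.4 A running example

Let $\mathrm{exa}(n)$ list the binary strings of length $n$ in lexicographic order, each written backwards and preceded by $\#$. Thus
$$\mathrm{exa}(2)=\#00\,\#10\,\#01\,\#11 .$$
The word $\alpha_{\mathrm{exa}}=\mathrm{exa}(0)\,\mathrm{exa}(1)\,\mathrm{exa}(2)\cdots$ is automatic: a position is named by a binary string followed by $\#$, with one letter marked. It contains every binary string as a factor. It is therefore not morphic, since morphic words have $O(n^2)$ factors of length $n$ [1, Chapter 10].

## 3 Branching Hennie machines

### 3.1 Definition & semantics

**Definition 3.1.** A *machine* consists of finite sets $Q$ of states, $\Theta$ of tape symbols and $\Gamma$ of output letters, and a function
$$\delta\colon Q\times\Theta\to\bigl(\Gamma\cup(Q\times\Theta\times\{-1,0,+1\})\bigr)^* .$$

A *configuration* is a word in $\Theta^*(Q\times\Theta)\Theta^*$. Its letter $(q,\theta)$ gives the state, the head position and the scanned symbol. The triples $(q',\theta',d)$ in $\delta(q,\theta)$ are the available *moves*. Such a move writes $\theta'$, shifts the head by $d$ and enters $q'$.

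The output $\mathrm{out}(C)\in\Gamma^*$ of a configuration $C$ is obtained from $\delta(q,\theta)$ by replacing each move with the output of the resulting configuration. A move that leaves the tape is replaced with $\varepsilon$. This is well defined when no infinite sequence of moves starts from $C$.

A *descendant* of $C$ is a configuration reached from $C$ by zero or more moves. A *branch* from $C$ is a sequence of indices, each selecting an item of the word $\delta(q,\theta)$ for the current configuration. The last index selects an output letter, and the others select moves that stay on the tape. Unfolding the definition of $\mathrm{out}$ gives a string version of the branchwise semantics of [6, §2.4].

**Claim 3.2.** *The word $\mathrm{out}(C)$ lists the output letters of the branches from $C$, in the lexicographic order of the branches. The output of a descendant of $C$ is a factor of $\mathrm{out}(C)$.*

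### 3.2 Bounded visits

A *yield-Hennie machine* [5, §2.2] is a machine with an initial state $q_0$, an input alphabet $\Sigma\subseteq\Theta$ and two end markers $\triangleright,\triangleleft$ that it never passes or changes. It computes
$$f(w)=\mathrm{out}\bigl((q_0,\triangleright)\,w\,\triangleleft\bigr).$$
There must be a constant $K$ such that every sequence of moves from such an initial configuration visits each cell at most $K$ times.

**Theorem 3.3** (Colcombet, Lhote & Ohlmann [5, §5]). *Every string-to-string MSO set interpretation can be effectively translated into a yield-Hennie machine that computes the same function.*

### 3.3 Weight-reducing machines

As in [6, §3.3], which builds on [8], we make the bound on visits visible on the tape.

**Definition 3.4.** A machine is *weight-reducing* if its tape symbols have weights in $\mathbb N$ such that, for every move $(q',\theta',d)$ in $\delta(q,\theta)$, the weight of $\theta'$ is smaller than that of $\theta$. We also require $d\neq0$.

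Every configuration of such a machine has an output, since each move lowers the total weight of the tape.

**Example 3.5.** Give weight 2 to $\top$, weight 1 to $0,1,\triangleleft$, and weight 0 to $\bot$. With states $r,\ell$ and $b\in\{0,1\}$, let
$$\delta(r,\top)=(r,0,+1)(r,1,+1),\qquad \delta(r,\triangleleft)=\#\,(\ell,\bot,-1),\qquad \delta(\ell,b)=b\,(\ell,\bot,-1),$$
and let $\delta$ be $\varepsilon$ elsewhere. Started in state $r$ at the left end of $\top^n\triangleleft$, this machine outputs $\mathrm{exa}(n)$. Its first pass chooses the bits and its second pass prints them.

The next two statements adapt standard constructions ([10] and [6, §§3.3, 5]). They are proved in Appendix A.

**Lemma 3.6.** *Given a weight-reducing machine and a regular set $\mathcal C$ of its configurations, one can compute:*

1. *a finite automaton for the set of descendants of members of $\mathcal C$;*
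2. *a finite automaton with exactly $|\mathrm{out}(C)|$ accepting runs on each $C\in\mathcal C$, and none on other words.*

**Proposition 3.7.** *Given a yield-Hennie machine computing $f\colon\Sigma^*\to\Gamma^*$, one can compute a weight-reducing machine and a regular set $\mathcal C$ of its configurations such that $\mathrm{out}(\mathcal C)=f(\Sigma^*)$.*

## 4 Behaviors at a cut

Fix a weight-reducing machine, and let $K$ be its largest weight. The goal of this section is to describe exactly how the left part of a tape contributes to the output.

An *entry* is a pair $e=\langle u,q\rangle\in\Theta^+\times Q$. For $v\in\Theta^+$, we write $e\cdot v$ for the configuration with tape $uv$ and state $q$ whose head is on the first cell of $v$. The *cut* is the boundary between $u$ and $v$.

### 4.1 Traces

Split a branch from $e\cdot v$ after each move that crosses the cut. This gives *segments* $\pi_0,\dots,\pi_m$. The even-numbered ones are executed on $v$ and the odd-numbered ones on $u$. If $\pi_i$ starts in state $q_i$, then $(q_0,\dots,q_m)$ is the *crossing sequence* of the branch, and $q_0=q$.

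Every crossing from $v$ into $u$ lowers the weight of the first cell of $v$, so $m\leq2K$. Let $\mathrm{Cr}$ be the finite set of nonempty sequences of at most $2K+1$ states.

**Definition 4.1.** Let $s=(q_0,\dots,q_m)\in\mathrm{Cr}$. A *right trace of $v$ for $s$* is a family of index sequences $\pi_i$, one for each even $i\leq m$. They must be executable one after another on the tape $v$, each on the contents left by the previous one, in such a way that:

- $\pi_i$ starts on the first cell, in state $q_i$;
- all its steps but the last are moves that stay on the tape;
- if $i<m$, its last step is a move off the left end into state $q_{i+1}$;
- if $i=m$, its last step selects an output letter.

A *left trace of $u$ for $s$* is defined in the same way, with odd $i$, the last cell and the right end. For $m=0$, the only left trace is the empty family.

The *support* $\mathrm{supp}(v)$ is the set of $s\in\mathrm{Cr}$ for which $v$ has a right trace.

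A given tape has finitely many traces, and they can be listed. A segment reads and writes only on its own side of the cut, which gives:

**Claim 4.2.** *Interleaving segments is a bijection from the triples $(s,\lambda,\rho)$ to the branches from $\langle u,q\rangle\cdot v$. Here $s\in\mathrm{Cr}$ begins with $q$, and $\lambda$ and $\rho$ are a left trace of $u$ and a right trace of $v$ for $s$.*

**Lemma 4.3.** *Let $y,v,v'\in\Theta^+$. If $\mathrm{supp}(v)=\mathrm{supp}(v')$, then $\mathrm{supp}(yv)=\mathrm{supp}(yv')$.*

*Proof.* Take a right trace of $yv$ for $s$. If it never enters $v$, it is also a right trace of $yv'$.

Otherwise, let $s'$ list the states entered by its successive crossings of the boundary between $y$ and $v$. At most $K$ of these crossings go left, so $s'\in\mathrm{Cr}$. The maximal stretches executed inside $v$ form a right trace of $v$ for $s'$. Replace them with a right trace of $v'$ for $s'$. The steps inside $y$ are unaffected, so we get a right trace of $yv'$ for $s$. The other inclusion is symmetric. ∎

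### 4.2 Behaviors

The behavior of an entry keeps the number of its left traces and their relative order. It forgets their lengths and the cells they visit.

**Definition 4.4.** Let $S\subseteq\mathrm{Cr}$ and $e=\langle u,q\rangle$. Consider the finite structure whose elements are the pairs $(s,\lambda)$, where $s\in S$ begins with $q$ and $\lambda$ is a left trace of $u$ for $s$. It records:

- for each element, the sequence $s$, and the output letter if $\lambda$ selects one;
- for each odd $i$ and any two elements that both have a segment $\pi_i$, whether the first segment is lexicographically smaller than, equal to, or greater than the second.

The *$S$-behavior* of $e$ is the isomorphism type of this structure. Its *size* is the number of elements.

Behaviors can be computed and compared. There are finitely many behaviors of each size.

**Lemma 4.5.** *Let $v\in\Theta^+$ and $S=\mathrm{supp}(v)$.*

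1. *The size of the $S$-behavior of an entry $e$ is at most $|\mathrm{out}(e\cdot v)|$. It is zero if and only if $\mathrm{out}(e\cdot v)=\varepsilon$.*
2. *If $e$ and $e'$ have the same $S$-behavior, then $\mathrm{out}(e\cdot v)=\mathrm{out}(e'\cdot v)$.*

*Proof.* By Claim 4.2, a branch from $e\cdot v$ amounts to an element $(s,\lambda)$ of the structure together with a right trace of $v$ for $s$. Every element has at least one such right trace, since $s\in S$. Item 1 follows from Claim 3.2.

For item 2, an isomorphism between the two structures induces a bijection between the branches from $e\cdot v$ and those from $e'\cdot v$, which keeps the right trace unchanged. It preserves output letters, since each letter is recorded either in the structure or in the right trace. By Claim 3.2, it remains to check that it preserves the lexicographic order.

Take two distinct branches from the same configuration, with segments $(\pi_i)$ and $(\pi'_i)$. If they agree up to the last segment of one of them, then both stop there and are equal. So there is a least $i$ such that both have an $i$-th segment and $\pi_i\neq\pi'_i$.

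These two segments start from the same configuration, and each ends as soon as it crosses the cut or selects a letter. Hence neither is a prefix of the other, and the two branches compare as $\pi_i$ and $\pi'_i$ do. The bijection leaves even segments unchanged and preserves all comparisons between corresponding odd segments. It therefore preserves both the index $i$ and the outcome of the comparison. ∎

## 5 From Hennie machines to morphic words

This section proves:

**Theorem 5.1.** *Given a string-to-string MSO set interpretation with infinite range, one can compute a morphic word each of whose factors is a factor of some output.*

Theorem 1.4 follows by Lemma 2.4.

### 5.1 Advancing over the tape

Fix a weight-reducing machine. For a configuration $C$, define $\mathrm{exit}(C)$ like $\mathrm{out}(C)$, with one change. A move off the right end now contributes the entry $\langle u,q'\rangle$, where $u$ is the tape after that move and $q'$ is the state it enters. Thus $\mathrm{exit}(C)$ is a computable finite word of output letters and entries.

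For $v\in\Theta^+$, let $[v]$ be the morphism that fixes output letters and maps each entry $e$ to $\mathrm{out}(e\cdot v)$. An induction on the total weight of $C$ gives
$$\mathrm{out}(Cv)=[v]\bigl(\mathrm{exit}(C)\bigr).\tag{1}$$

For $y\in\Theta^+$, let $\Phi_y$ be the morphism that fixes output letters and maps each entry $e$ to $\mathrm{exit}(e\cdot y)$. Applying (1) to $C=e\cdot y$ gives
$$[yv]=[v]\circ\Phi_y.\tag{2}$$

So advancing over $y^n$ iterates a morphism, but over the infinite alphabet of entries. We now find a situation in which finitely many behaviors can replace this alphabet.

### 5.2 Induction on weights

**Proposition 5.2.** *Suppose we are given a weight-reducing machine, an integer $k\geq-1$ and a regular set $\mathcal C$ of configurations such that:*

- *the outputs of the members of $\mathcal C$ have unbounded length;*
- *the members of $\mathcal C$ have a bounded number of cells of weight greater than $k$.*

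*Then one can compute non-erasing morphisms $g,h$ and a word $w$ such that, for every $n$, the word $g(h^n(w))$ has length greater than $n$ and is a factor of a word in $\mathrm{out}(\mathcal C)$.*

*Proof.* We use induction on $k$. For $k=-1$, the second hypothesis makes $\mathcal C$ finite, which contradicts the first. So let $k\geq0$.

**Choosing a periodic stretch.** Lemmas 3.6(2) and 2.1 give words $x,y,z$, with $y\neq\varepsilon$, such that
$$xy^nz\in\mathcal C\quad\text{and}\quad|\mathrm{out}(xy^nz)|>n\qquad\text{for all }n\geq0.\tag{3}$$
A configuration has exactly one head, so $y\in\Theta^+$. By the second hypothesis, all the symbols of $y$ have weight at most $k$.

We may assume that the head is in $x$. If it is in $z$, reverse all configurations and negate the direction of every move, keeping the order of the items in each $\delta(q,\theta)$. This changes neither the outputs nor the weights.

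The sets $\mathrm{supp}(y^mz)$ take finitely many values, so we can find $j,r\geq1$ with $\mathrm{supp}(y^{j+r}z)=\mathrm{supp}(y^jz)$. Replace $z$ by $y^jz$, and then $y$ by $y^r$. Property (3) is preserved and $z$ is now nonempty. By Lemma 4.3, there is a set $S$ such that
$$\mathrm{supp}(y^nz)=S\qquad\text{for all }n\geq0.\tag{4}$$

Let $\mathcal C'$ be the set of descendants of members of $\mathcal C$ that have at most $|x|+|z|$ cells of weight greater than $k-1$. It is effectively regular by Lemma 3.6(1). By Lemmas 3.6(2) and 2.1, we can decide whether its outputs have bounded length.

**First case: the outputs of $\mathcal C'$ have unbounded length.** Apply the induction hypothesis to $\mathcal C'$ and $k-1$. This suffices, since every word of $\mathrm{out}(\mathcal C')$ is a factor of a word of $\mathrm{out}(\mathcal C)$ by Claim 3.2.

**Second case: the outputs of $\mathcal C'$ have length at most some $B$.** Write $\Phi=\Phi_y$, and let $E$ be the set of entries that occur in the words $\Phi^n(\mathrm{exit}(x))$, for $n\geq0$. From now on, "behavior" means $S$-behavior.

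We first show that the members of $E$ have finitely many behaviors. Let $e=\langle u,q\rangle$ occur in $\Phi^n(\mathrm{exit}(x))$. By induction on $n$, we have $|u|=|x|+n|y|$, and $e\cdot v$ is a descendant of $xy^nv$ for every $v\in\Theta^+$.

Take $v=z$. On its way from $x$ to the first cell of $z$, the head has made a move from every cell of $y^n$. These cells had weight at most $k$, so they now have weight at most $k-1$. Hence $e\cdot z\in\mathcal C'$. By (4) and Lemma 4.5(1), the behavior of $e$ has size at most $B$. Only finitely many behaviors are this small.

Next we compute a finite set $E_0\subseteq E$. Start with the entries of $\mathrm{exit}(x)$. Whenever $e\in E_0$ and $\Phi(e)$ contains an entry whose behavior is not yet represented in $E_0$, add that entry. This process terminates by the previous paragraph.

Let $A$ consist of $\Gamma$ and the nonempty behaviors represented in $E_0$. For each such behavior $b$, choose a representative $e_b\in E_0$. Call a word *covered* if it consists of output letters and of entries whose behaviors are represented in $E_0$. The word $\mathrm{exit}(x)$ and all the words $\Phi(e_b)$ are covered.

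For a covered word $W$, define $\overline W\in A^*$ by deleting the entries with empty behavior and replacing every other entry with its behavior. Let $h\colon A^*\to A^*$ and $g\colon A^*\to\Gamma^*$ fix $\Gamma$, and set
$$h(b)=\overline{\Phi(e_b)},\qquad g(b)=\mathrm{out}(e_b\cdot z).$$
We claim that, for every covered word $W$ and every $n\geq0$,
$$g\bigl(h^n(\overline W)\bigr)=[y^nz](W).\tag{5}$$

We argue by induction on $n$. Both sides are multiplicative in $W$ and agree on output letters, so we may assume that $W$ is a single entry $e$. If its behavior is empty, both sides are $\varepsilon$ by (4) and Lemma 4.5(1).

If its behavior is $b\in A$, then (4) and Lemma 4.5(2) let us replace $e$ by $e_b$. For $n=0$, equation (5) is now the definition of $g$. For $n\geq1$, the induction hypothesis and (2) give
$$g(h^n(b))=g\bigl(h^{n-1}(\overline{\Phi(e_b)})\bigr)=[y^{n-1}z]\bigl(\Phi(e_b)\bigr)=[y^nz](e_b).$$
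This proves (5).

By (4) and Lemma 4.5(1), the words $[z](e_b)$ and $[yz](e_b)$ are nonempty. So (5), for $n=0$ and $n=1$, shows that $g$ and $h$ are non-erasing.

Finally, put $w=\overline{\mathrm{exit}(x)}$. By (5) and (1), we have $g(h^n(w))=\mathrm{out}(xy^nz)$, and (3) concludes the proof. ∎

*Proof of Theorem 5.1.* Theorem 3.3 and Proposition 3.7 give a weight-reducing machine and a regular set $\mathcal C$ such that $\mathrm{out}(\mathcal C)$ is the range of the interpretation. Apply Proposition 5.2 with $k$ equal to the largest weight, and then Lemma 2.2. ∎

**Example 5.3.** Take the machine of Example 3.5, with the configurations $(r,\top)\top^n\triangleleft$ and $k=2$. The first case applies. Indeed, the descendants $u\,(r,\triangleleft)$ with $u\in\{0,1\}^+$ have no cell of weight 2, and they output $\#$ followed by the reverse of $u$.

For $k=1$, pumping may select the configurations $0^n(r,\triangleleft)$, whose outputs are $\#0^n$. The head now leaves only $\bot$ behind it, so the second case applies, and we obtain the morphic word $0^\omega$. Since 1 is not an eventual period of $\alpha_{\mathrm{exa}}$, the procedure below reports that $\alpha_{\mathrm{exa}}$ is not ultimately periodic.

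## 6 Periodicity and definability

### 6.1 Ultimate periodicity

One candidate period is enough, for the following reason.

**Claim 6.1.** *If $\alpha$ is ultimately periodic and every factor of $\beta\in\Gamma^\omega$ is a factor of $\alpha$, then $\alpha$ and $\beta$ have a common infinite suffix.*

*Proof.* Write $\alpha=uv^\omega$, and let $\beta'$ be $\beta$ without its first $|u|$ letters. Every prefix of $\beta$ occurs in $\alpha$, so every prefix of $\beta'$ occurs in $v^\omega$. The word $v^\omega$ has finitely many suffixes. One of them therefore shares arbitrarily long prefixes with $\beta'$, and so equals $\beta'$. ∎

*Proof of Theorem 1.3.* Compute a morphic word $\beta$ by Theorem 1.4, and apply Theorem 1.1 to it. If $\beta$ is not ultimately periodic, then neither is $\alpha$, by Claim 6.1.

Otherwise, find an eventual period $p$ of $\beta$ by trying $p=1,2,\dots$ in turn. Each test is effective, since the MSO theory of a given morphic word is decidable [4]. By Claim 6.1, the word $\alpha$ is ultimately periodic if and only if $p$ is one of its eventual periods, that is, if and only if
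$$\exists i\ \forall j\geq i\quad \alpha(j+p)=\alpha(j).$$
As $p$ is a fixed number, this is a first-order sentence about the automatic presentation, and we can decide it. If it holds, we compute a witness $i$ and read off $u$ and $v$ from the first $i+p$ letters of $\alpha$. ∎

### 6.2 Uniformly recurrent words

An ω-word is *uniformly recurrent* if each of its factors occurs in all its sufficiently long factors.

**Corollary 6.2.** *A uniformly recurrent automatic ω-word has the same factors as a morphic word, which can be computed from its presentation. In particular, it has $O(n)$ factors of length $n$.*

*Proof.* Let $\beta$ be given by Theorem 1.4. Its prefixes are arbitrarily long factors of $\alpha$, so they contain every factor of $\alpha$. Thus $\alpha$ and $\beta$ have the same factors, and $\beta$ is uniformly recurrent. Uniformly recurrent morphic words have $O(n)$ factors of length $n$, by Nicolas and Pritykin [15]. ∎

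### 6.3 Relations of higher arity

A subset of $\mathbb N$ is MSO-definable in $(\mathbb N,<)$ exactly when its characteristic word is ultimately periodic [3]. So Theorem 1.3 is the case $d=1$ of the following result. Its proof proceeds by sections, in the spirit of Muchnik's criterion [14].

**Theorem 6.3.** *Given an automatic presentation of $(\mathbb N,<)$ and a relation $R\subseteq\mathbb N^d$ that is automatic in this presentation, one can decide whether $R$ is MSO-definable in $(\mathbb N,<)$.*

*Proof.* We use induction on $d$, and let $d\geq2$. Split $R$ according to the relative order of its arguments, then sort the arguments and remove repetitions. We may thus assume that $R$ contains only strictly increasing tuples. Write these as $(\bar x,y)$ with $\bar x=(x_1,\dots,x_{d-1})$.

For $t,p\geq1$, consider the following first-order condition on increasing tuples:
$$y-x_{d-1}\geq t\ \implies\ \bigl(R(\bar x,y)\iff R(\bar x,y+p)\bigr).\tag{$*_{t,p}$}$$
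If $R$ is MSO-definable, then $(*_{t,p})$ holds for some $t,p$. Indeed, by Büchi's theorem [3], the ω-words that mark the tuples of $R$ form a language recognized by a finite monoid. In that monoid, the powers of the unmarked letter are ultimately periodic.

We first decide whether such $t,p$ exist. The *section* at $\bar x$ is the set $\{y\mid R(\bar x,y)\}$. Call two tuples *equivalent* if their sections differ by a finite set. This is first-order definable, so the length-lexicographically least members of the classes form an effectively regular set.

Condition $(*_{t,p})$ implies that there are at most $2^p$ classes and that all sections are ultimately periodic. We reject if there are infinitely many classes. Otherwise we apply Theorem 1.3 to one section from each class, and reject if one of them is not ultimately periodic. If none fails, we obtain a common eventual period $p'$ of all the sections.

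A sequence with period $p$ and eventual period $p'$ has period $p'$. Hence $(*_{t,p})$ implies $(*_{t,p'})$. It remains to decide whether $y-x_{d-1}$ is bounded on the automatic set of increasing tuples for which $R(\bar x,y)$ and $R(\bar x,y+p')$ disagree.

Build a finite automaton that reads such a tuple, padded with $c$ extra blanks, guesses the name of a position $z$, and checks deterministically that $x_{d-1}<z\leq y$. By Claim 2.3, it has exactly $y-x_{d-1}$ accepting runs. So Lemma 2.1 decides boundedness. We reject in the unbounded case. In the bounded case, we find $t$ satisfying $(*_{t,p'})$ by trying $t=1,2,\dots$

For $1\leq i<t+p'$, define the automatic relation
$$R_i=\{\bar x\mid R(\bar x,\,x_{d-1}+i)\}.$$
If $R$ is MSO-definable, so are the $R_i$. Conversely, $(*_{t,p'})$ expresses $R$ from the $R_i$ and from threshold and congruence conditions on $y-x_{d-1}$, which are MSO-definable. We conclude by applying the induction hypothesis to each $R_i$. ∎

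## 7 Future work

Our method does not decide whether two automatic ω-words are equal, since a single family of factors carries too little information for that.

Uniform recurrence may be closer. By Corollary 6.2, the missing step is to decide whether all the factors of an automatic ω-word occur in a given uniformly recurrent morphic word. We also do not know whether every uniformly recurrent automatic ω-word is itself morphic.

Finally, we have not determined the complexity of our procedure, and we leave open whether Theorem 6.3 holds for definability in Presburger arithmetic.

## References

[1] J.-P. Allouche and J. Shallit. *Automatic Sequences: Theory, Applications, Generalizations.* Cambridge University Press, 2003.

[2] V. Bárány. A hierarchy of automatic ω-words having a decidable MSO theory. *RAIRO Theor. Inform. Appl.* 42(3), 2008.

[3] J. R. Büchi. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*, Stanford University Press, 1962.

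[4] O. Carton and W. Thomas. The monadic theory of morphic infinite words and generalizations. *Inform. Comput.* 176(1), 2002.

[5] T. Colcombet, N. Lhote and P. Ohlmann. Expregular functions. arXiv:2602.21019, 2026.

[6] L. Dartois, L. T. D. Nguyễn and C. Peyrat. Tree transducers of linear size-to-height increase (and the additive conjunction of linear logic). arXiv:2605.03928, 2026.

[7] F. Durand. Decidability of the HD0L ultimate periodicity problem. *RAIRO Theor. Inform. Appl.* 47(2), 2013.

[8] B. Guillon, G. Pighizzini, L. Prigioniero and D. Průša. Weight-reducing Turing machines. *Inform. Comput.* 292, 2023.

[9] T. Harju and M. Linna. On the periodicity of morphisms on free monoids. *RAIRO Inform. Théor. Appl.* 20(1), 1986.

[10] F. C. Hennie. One-tape, off-line Turing machine computations. *Inform. Control* 8(6), 1965.

[11] J. Honkala. A decision method for the recognizability of sets defined by number systems. *RAIRO Inform. Théor. Appl.* 20(4), 1986.

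[12] B. Khoussainov and A. Nerode. Automatic presentations of structures. In *Logic and Computational Complexity*, LNCS 960, 1995.

[13] I. Mitrofanov. A proof for the decidability of HD0L ultimate periodicity. arXiv:1110.4780, 2011.

[14] An. A. Muchnik. The definable criterion for definability in Presburger arithmetic and its applications. *Theoret. Comput. Sci.* 290(3), 2003.

[15] F. Nicolas and Yu. Pritykin. On uniformly recurrent morphic sequences. *Internat. J. Found. Comput. Sci.* 20(5), 2009.

[16] J.-J. Pansiot. Decidability of periodicity for infinite words. *RAIRO Inform. Théor. Appl.* 20(1), 1986.

[17] M. Rigo and A. Maes. More on generalized automatic sequences. *J. Autom. Lang. Comb.* 7(3), 2002.

[18] A. Weber and H. Seidl. On the degree of ambiguity of finite automata. *Theoret. Comput. Sci.* 88(2), 1991.

## A Proofs for Section 3

### A.1 Proof of Lemma 3.6

Let $K$ be the largest weight. A *computation* is a sequence of moves that stay on the tape, followed either by the selection of an output letter or by a formal instruction *stop*. It visits each cell at most $K+1$ times.

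We encode a computation by annotating each cell of its first configuration with the list of visits to that cell. A visit records:

- whether it is the initial visit, comes from the left, or comes from the right;
- the state;
- the selected index, or *stop*.

The initial symbol of a cell and its list determine the symbol scanned at each visit, and hence the selected item. We link the $j$-th rightward move of a cell to the $j$-th visit from the left at the next cell, and symmetrically for leftward moves. An annotation encodes a computation exactly when the following conditions hold.

1. All indices exist in the relevant words $\delta(q,\theta)$.
2. There is exactly one initial visit, and it agrees with the head position and state of the configuration.
3. The links match all the moves with all the non-initial visits, and each move enters the state of the visit linked to it.
4. Following links from the initial visit goes through every visit, and meets the visits of each cell in the order of their list.

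The computation is then recovered uniquely by following the links.

The lists have bounded length, so conditions 1–3 are local. Condition 4 concerns reachability in a graph with boundedly many vertices per cell, so it is MSO-definable. The valid annotations of members of $\mathcal C$ thus form an effectively regular language.

For item 1, keep the computations that end with *stop*. The configuration reached is a letter-to-letter image of the annotated word, so the set of descendants is effectively regular.

For item 2, keep the computations that end with an output letter, which are the branches. Take a deterministic automaton for their annotated words. Make it guess the annotation of each letter, and store that guess in its next state. The accepting runs on $C$ are then in bijection with the branches from $C$. There are $|\mathrm{out}(C)|$ of these, by Claim 3.2. ∎

### A.2 Proof of Proposition 3.7

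For $K\geq1$, define a machine with tape alphabet $\Theta\times\{0,\dots,K\}$, where the second component is the weight. On $(\theta,j)$ with $j\geq1$, it acts as the given machine does on $\theta$, and attaches the counter $j-1$ to the symbols it writes. On $(\theta,0)$, it outputs a fresh letter $\blacksquare$ and has no move.

Eliminate each stationary move $(q',\tau,0)$ by substituting the transition word for $(q',\tau)$ in its place. Repeating this terminates because weights decrease, and it preserves outputs. The result is weight-reducing.

Let $\mathcal C_K$ be the regular set of initial configurations with all counters equal to $K$. If $\blacksquare$ occurs in no word of $\mathrm{out}(\mathcal C_K)$, then the head never scans an exhausted counter, and $\mathrm{out}(\mathcal C_K)=f(\Sigma^*)$. This is the case as soon as $K$ reaches the bound on visits.

We can test whether $\blacksquare$ occurs: delete all other output letters from the transitions, apply Lemma 3.6(2), and check the resulting automaton for emptiness. It therefore suffices to try $K=1,2,\dots$ until $\blacksquare$ does not occur. ∎
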